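\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\He}{{\rm He}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Sharp Oracle Inequalities for Arbitrary Designs:\\
Low Rank, Hilbert Functions and Running Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study prediction by linear functionals generated by $m\times m$ matrices of
low rank, with no restricted isometry or other conditioning assumption on the
design. For every even $D$ we construct an estimator with running time
$n^{O(1)}m^{O(D)}$ that satisfies an oracle inequality with leading constant one.
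Its random error term is of order $n^{-1}(rm+r^2m^2/(r^2+D))$, where $r$ is the
rank of the oracle. A lower bound for polynomial tests of degree $D$ matches this
tradeoff up to constants. The inequality comes from a theorem valid for every
function class, in which the error term is determined by the Hilbert function of
the class. It follows that, if any $N$ noiseless linear measurements of a model
satisfy some polynomial equation of degree $D$, then semidefinite programs of
degree only logarithmically larger predict essentially at the rate $N/n$, under
noise and misspecification and for every design.
\end{abstract}

\section{Main Results}

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d. with an unknown distribution $P$
in ${\cal X}\times T$. The case of main interest is ${\cal X}={\mathbb H}_m$, the
space of Hermitian matrices of order $m\geq 2$, with prediction rules
$f_S=\langle S,\cdot\rangle$ given by the Hilbert--Schmidt inner product.
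Fix $a>0$ and a loss $\ell:T\times[-a,a]\to\R_+$ with $\E\ell(Y;0)<\infty$.
We assume that, for some $L,\tau>0$ and all $y$,
\begin{equation}\label{loss}
\ell(y;\cdot)\ \mbox{is $L$-Lipschitz},\qquad
u\mapsto \ell(y;u)-\tau u^2/2\ \mbox{is convex}.
\end{equation}
These conditions imply $\tau a\leq L$. They hold for all the losses of quadratic
type considered by Koltchinskii (2012). Call $f$ {\it admissible} if
$|f(X)|\leq a$ a.s. Its risk is $P(\ell\bullet f)=\E\ell(Y;f(X))$, and its excess
risk ${\cal E}(f)$ is the risk minus the infimum of the risks of admissible rules.

The {\it running time} of an estimator $\hat f$ is the number of operations on real
numbers needed to compute $\hat f(x)$ from $x$ and the data. Evaluating $\ell$ or
its subgradient counts as one operation. The letters $C,c$ denote positive numerical
constants that may change from line to line. Suprema and estimators are assumed
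measurable.

Koltchinskii (2012) proved a sharp oracle inequality for nuclear norm penalization.
Its error term is the minimum of two quantities. One is proportional to
$\beta^2(S){\rm rank}(S)$, where $\beta(S)$ is a restricted isometry characteristic
of the design, and the other to the nuclear norm of $S$. Both can be arbitrarily
large for an admissible oracle of rank one. Our first result has no such
dependence on the design. Denote
$$
\psi(r;D):=rm+\frac{r^2m^2}{r^2+D}.
$$

\begin{theorem}\label{th:rank}
For every even $D\geq2$ there is an estimator $\hat f:{\mathbb H}_m\to[-a,a]$ with
running time $n^{O(1)}m^{O(D)}$ such that, for every $P$ and every $t>0$, with
probability at least $1-e^{-t}$,
\begin{equation}\label{rank}
{\cal E}(\hat f)\leq \inf_{S}\biggl[{\cal E}(f_S)+
C\,\frac{L^2}{\tau}\,\frac{\psi({\rm rank}(S)\vee1;D)+t}{n}\biggr].
\end{equation}
The infimum is over all $S\in{\mathbb H}_m$ for which $f_S$ is admissible.
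\end{theorem}

For $r^2\leq D\leq rm$, the error term is of order $(rm)^2/(Dn)$. It decreases from
the rate $m^2/n$ of linear regression to the minimax rate $rm/n$, with no
logarithmic factors. In particular, for bounded rank, fixed accuracy and
$0<\gamma\leq1$, a sample of size $O(m^{2-\gamma})$ and time
$\exp(O(m^\gamma\log m))$ suffice for every design. This includes phase retrieval
($X=x\otimes x$, $r=1$) with an arbitrary distribution of $x$.

Theorem \ref{th:rank} is a consequence of a general principle. Let ${\cal F}$ be any
nonempty class of real functions on ${\cal X}$. For $x_1,\dots,x_N\in{\cal X}$, put
\begin{equation}\label{V}
V:=\{(f(x_1),\dots,f(x_N)):f\in{\cal F}\}\subset\R^N,\qquad E:={\rm span}(V).
\end{equation}
Let $I_D(V)$ be the space of polynomials on $E$ of degree at most $D$ that vanish
on $V$. The {\it Hilbert function} $H({\cal F};D)$ is the supremum, over $N$ and
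$x_1,\dots,x_N$, of the dimension of the space of restrictions to $V$ of
polynomials of degree at most $D$. Define
$$
d({\cal F};D):=D\,H({\cal F};D)^{1/D}.
$$

\begin{theorem}\label{th:general}
For every class ${\cal F}$ and every even $D\geq2$ there is an estimator
$\hat f:{\cal X}\to[-a,a]$ such that, for every $P$ and every $t>0$, with
probability at least $1-e^{-t}$,
\begin{equation}\label{general}
{\cal E}(\hat f)\leq \inf_{f\in{\cal F}\ {\rm admissible}}{\cal E}(f)+
C\,\frac{L^2}{\tau}\,\frac{d({\cal F};D)+t}{n}.
\end{equation}
The estimator uses ${\cal F}$ only through the spaces $E$ and $I_D(V)$ for at most
$n$ lists of at most $n$ points. Given bases of these spaces, its running time is
$n^{O(1)}(M+1)^{O(D)}$, where $1\leq M\leq n$ is an upper bound on $\dim E$.
\end{theorem}

If ${\cal F}$ lies in a linear space of dimension $M$, then
\begin{equation}\label{linear}
d({\cal F};2)\leq 2\binom{M+2}{2}^{1/2}\leq\sqrt2\,(M+2).
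\end{equation}
If ${\cal F}$ consists of $M\geq2$ functions, then $H({\cal F};D)\leq M$, and
$D\asymp\log M$ gives $d({\cal F};D)\leq C\log M$. So (\ref{general}) contains the
usual rates of linear and of model selection aggregation.

Suppose now that ${\cal F}=\{f_w:w\in\R^p\}$, where $w\mapsto f_w(x)$ is a
polynomial of degree at most $k$ whose coefficients depend on $x$ in any known
way. A polynomial of degree $D$ in the values of $f_w$ has degree at most $kD$ in
$w$. Hence
\begin{equation}\label{poly}
H({\cal F};D)\leq\binom{p+kD}{kD},\qquad
d({\cal F};D)\leq e^kD\Bigl(1+\frac{p}{kD}\Bigr)^k.
\end{equation}
Here $V$ is the image of a polynomial map $\Phi$, the space $E$ is spanned by the
coefficients of $\Phi$, and $I_D(V)$ is the kernel of the linear map
$q\mapsto q\circ\Phi$. The total running time is therefore
$n^{O(1)}(p+1)^{O(kD)}$. For fixed $k$ and $D\leq p$, the error term is of order
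$p^k/(D^{k-1}n)$. This covers networks with polynomial activations and tensor
networks. It also covers tensors of order $k$, side $m$ and rank $r$, for which
$p=krm$.

For linear measurements, $d({\cal F};D)$ is governed by an algebraic analogue of
the Vapnik--Chervonenkis dimension. Let ${\mathbb S}\subset\R^M$, $M\geq2$, be any
nonempty set and let ${\cal F}_{\mathbb S}:=\{\langle S,\cdot\rangle:S\in{\mathbb S}\}$.
Call $x_1,\dots,x_N\in\R^M$ {\it $D$-free} if there is no nonzero polynomial $q$ of
degree at most $D$ such that
$$
q(\langle S,x_1\rangle,\dots,\langle S,x_N\rangle)=0\quad\mbox{for all }S\in{\mathbb S}.
$$
Let $N({\mathbb S};D)$ be the largest size of a $D$-free system. The next statement
plays the role of the Sauer--Shelah lemma.

\begin{theorem}\label{th:free}
For all integers $D'\geq D\geq1$,
$$
N({\mathbb S};D)\leq d({\cal F}_{\mathbb S};D)\quad\mbox{and}\quad
d({\cal F}_{\mathbb S};D')\leq e\,(M+1)^{D/D'}\bigl(N({\mathbb S};D)+D'\bigr).
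$$
In particular, if $D'$ is the least even integer not smaller than $D\log(M+1)$,
the estimator of Theorem \ref{th:general} of degree $D'$ has error term
$$
C\,\frac{L^2}{\tau}\,\frac{N({\mathbb S};D)+D\log M+t}{n}.
$$
\end{theorem}

Thus one equation of low degree among any $N$ noiseless responses is enough to
predict from noisy and misspecified data. Nothing is required of the coefficients
or the conditioning of this equation. Given the equations of ${\mathbb S}$ up to
degree $D'$, which do not depend on the data, the running time is
$n^{O(1)}M^{O(D')}$. For fixed $D$ and $\gamma>0$, the choice $D'\approx D/\gamma$
gives polynomial time at the price of a factor $M^\gamma$ in the error term.
In the other direction, on a $D$-free system the model has the same equations of
degree at most $D$ as the class of all functions. A method that sees only these
equations faces $N({\mathbb S};D)$ free parameters.

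We turn to the optimality of (\ref{rank}). Take $a=1$ and the quadratic loss. Let
$Z$ be a standard Gaussian vector in $\R^M$. Independently, let $Y$ take each of
the values $\pm1$ with probability $\pi/2$ and the value $0$ with probability
$1-\pi$. For a unit vector $S$ and $\delta>0$, define two laws of $(X,Y)$ by
\begin{equation}\label{hard}
P_S:\ X=|Y|\,(Z-\langle Z,S\rangle S)+\delta YS,\qquad\quad P_0:\ X=|Y|\,Z.
\end{equation}
Under $P_S$, the oracle $S/\delta$ is admissible and has zero risk.

\begin{theorem}\label{th:lower}
Let $S,S'$ be i.i.d. random unit vectors in $\R^M$ such that, for some $d>0$,
\begin{equation}\label{overlap}
\E|\langle S,S'\rangle|^j\leq (j/d)^{j/2},\qquad j=1,\dots,D.
\end{equation}
Let $0<\eps\leq e^{-6}/4$ and $K:=\eps d$, and suppose that $4D\leq K\leq2n$. Put
$\pi=K/(2n)$, $\delta=K^{-1/4}$, ${\mathbb P}_1:=\E P_S^{\otimes2n}$ and
${\mathbb P}_0:=P_0^{\otimes 2n}$.

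(i) Suppose that an estimator based on $n$ observations has risk at most $K/(8n)$
with probability at least $1-\alpha$, under each $P_S$ with $S$ in the support of the
prior. Then $n$ evaluations of this estimator give a test of ${\mathbb P}_0$ against
${\mathbb P}_1$ whose error probabilities sum to at most $\alpha+64/K$.

(ii) Let $\varphi$ be a statistic that, for each value of the responses, is a
polynomial of degree at most $D$ in $X_1,\dots,X_{2n}$. Then
$$
(\E_{{\mathbb P}_1}\varphi-\E_{{\mathbb P}_0}\varphi)^2\leq
2e^3\sqrt\eps\ {\rm Var}_{{\mathbb P}_0}(\varphi).
$$

(iii) For $1\leq r\leq m$, condition (\ref{overlap}) holds for a prior on matrices
of rank at most $r$ in ${\mathbb H}_m$ with $d=c\,r^2m^2/(r^2+D)$. It holds for a prior
on rank one tensors of order $k$ and side $m$ with $d=2^{-k}m^k/D^{k-1}$.
\end{theorem}

For $D\leq c\eps rm$, the number $d$ in (iii) is of order $\psi(r;D)$ and $K\geq4D$.
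Replacing $C$ in (\ref{rank}) by a small constant would therefore solve a testing
problem in which polynomials of degree $D$ do not separate the hypotheses. For
larger $D$, the error term is of order $rm/n$. This is the minimax rate already in
matrix completion (Koltchinskii, Lounici and Tsybakov (2011)).

Two limitations should be stated. First, Theorem \ref{th:lower} concerns polynomial
tests. Reading it as a bound on all algorithms with running time
$\exp(D/{\rm polylog}(m))$ relies on the low degree heuristic of Hopkins (2018), which
is unproved and fails in some problems (see, e.g., Jia and Vijayaraghavan (2026)).
Second, our estimator is a prediction rule that is in general nonlinear in $x$.
It is not given by a low rank matrix.

The fast rates known for nuclear norm methods require conditions on the design; see
Koltchinskii, Lounici and Tsybakov (2011), Koltchinskii (2012), Klopp (2014), and
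Hamidi and Bayati (2019). Without such conditions or norm constraints, we are aware
only of the two ends of the range in Theorem \ref{th:rank}. One can ignore the rank.
Or one can aggregate over a net of exponential size, as in Rakhlin, Sridharan and
Tsybakov (2017), and obtain $rm/n$ up to logarithms.

Two papers are closest to the present one. Hsieh and Kothari (2021) showed that
degree $D$ certificates prove the unsolvability of $p^k/D^{k-1}$ equations of degree
$k$ in $p$ variables, up to a constant factor, when all coefficients are independent
and random. They also gave a nearly matching low degree lower bound, of which the
rank one case of Theorem \ref{th:lower} is a regression counterpart. By (\ref{poly}),
the same threshold is attained in noisy prediction with arbitrary polynomials.
Diakonikolas and Kane (2020) used $DH^{1/D}$ as a bound on the dimension of a
variety and constructed covers whose size is exponential in this quantity. The
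running time in Theorem \ref{th:general} is exponential only in $D$, up to a
logarithm. Related dimension counts appear in Barvinok (2002) and Raz (2010), and
Moran and Rashtchian (2015) connect Hilbert functions with shattering on the Boolean
cube.

Several ideas in the proofs come from earlier work. The relaxation is that of Parrilo
(2000) and Lasserre (2001). Barak and Moitra (2016) studied its Rademacher complexity in
tensor completion, and Kothari and Livni (2018) related refutation to agnostic
learning. Our halving procedure combines iterative localization (Koltchinskii and
Panchenko (2000); see Neykov (2025) for an algorithmic version on convex bodies) with
the gain from convexification used by Audibert (2007) and Lecu\'e and Mendelson
(2009). The pair of martingales that yields exponential bounds is adapted from
Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy (2023). The proof of Theorem
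\ref{th:free} is a quantitative Noether normalization. Model (\ref{hard}) is a
negatively spiked model in the sense of Bandeira, Kunisky and Wein (2020). Such
models were used for sparse regression by Kelner, Koehler, Meka and Rohatgi (2024)
and Buhai, Ding and Tiegel (2024), following the work of Zhang, Wainwright and
Jordan (2014) on the need for restricted eigenvalues.

\section{Proofs}

Most of the work goes into Theorem \ref{th:general}. We first bound the Gaussian
width of a convex relaxation of the intersection of $V$ with a ball. We then use these
relaxations to predict the responses on one half of a sample from the other half,
and finally pass to a new point $x$. Write $H=H({\cal F};D)$ and $d=d({\cal F};D)\geq2$.
In this section $\|\cdot\|$ is the Euclidean norm of a vector or a tensor.

Let $V\subset E\subset\R^N$ be as in (\ref{V}). For $z\in E$ and $R>0$, consider the linear
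functionals $\pE$ on polynomials in $\theta\in E$ of degree at most $2D$ such that
\begin{align}
&\pE1=1,\qquad \pE q^2\geq0\quad\mbox{if }\deg q\leq D,\label{c1}\\
&\pE q^2=0\quad\mbox{if }q\in I_D(V),\label{c2}\\
&\pE\|\theta-z\|^{2j}\leq R^{2j},\quad j=1,\dots,D.\label{c3}
\end{align}
Let ${\cal K}(z,R)\subset E$ be the set of their means $\pE\theta$. It is convex and
compact, possibly empty, and it increases with $R$. By (\ref{c1}), the
Cauchy--Schwarz inequality $(\pE q_1q_2)^2\leq\pE q_1^2\,\pE q_2^2$ holds for
polynomials of degree at most $D$.

\begin{lemma}\label{lem:ball}
Let $B(z,R)$ be the closed ball in $E$. Then
$V\cap B(z,R)\subset{\cal K}(z,R)\subset B(z,R)$. Moreover,
${\cal K}(z,R)\subset{\cal K}(z',R+\|z-z'\|)$ for all $z'\in E$.
\end{lemma}

{\bf Proof.} Evaluation at a point of $V\cap B(z,R)$ satisfies (\ref{c1})--(\ref{c3}).
Also, $\|\pE\theta-z\|^2\leq\pE\|\theta-z\|^2\leq R^2$. For the last claim, put
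$u=\theta-z$, $h=z-z'\neq0$ and $s=\|h\|/R$. Let
$$
q_1=(1+s)\|u\|^2+(1+s^{-1})\|h\|^2,\qquad q_2=\|u+h\|^2.
$$
The polynomials $q_1$, $q_2$ and $q_1-q_2=\|s^{1/2}u-s^{-1/2}h\|^2$ are sums of squares of
affine functions. Hence $q_1^j-q_2^j=(q_1-q_2)\sum_{i<j}q_1^iq_2^{j-1-i}$ is a sum of squares of
polynomials of degree at most $j$. Expanding $q_1^j$ and using (\ref{c3}), we get
$$
\pE q_2^j\leq\pE q_1^j\leq\bigl((1+s)R^2+(1+s^{-1})\|h\|^2\bigr)^j=(R+\|h\|)^{2j},\qquad j\leq D.
$$
\qed

The Hilbert function enters only through the next lemma.

\begin{lemma}\label{lem:width}
Let $g$ be a standard Gaussian vector in $\R^N$. If ${\cal K}(z,R)$ is nonempty, then
$$
\E\sup_{\theta\in{\cal K}(z,R)}|\langle g,\theta-z\rangle|\leq2R\sqrt d.
$$
\end{lemma}

{\bf Proof.} We may replace $g$ by its projection on $E$. Let $\He_j$ be the monic
Hermite polynomials. Let $G_j$ be the Hermite tensor of $g$ of order $j$, that is, the
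symmetric tensor with
$\langle G_j,u^{\otimes j}\rangle=\|u\|^j\He_j(\langle g,u\rangle/\|u\|)$ for $u\neq0$.
It satisfies $\E\langle G_j,A\rangle^2=j!\|A\|^2$ for every symmetric tensor $A$. The
Hermite expansion of a power gives the polynomial identity
\begin{equation}\label{hermite}
\langle g,u\rangle^D=\sum_{2i+j=D}\frac{D!}{2^i\,i!\,j!}\,\|u\|^{2i}\langle G_j,u^{\otimes j}\rangle .
\end{equation}
Let $W_j:={\rm span}\{(\theta-z)^{\otimes j}:\theta\in V\}$. For a symmetric tensor $A$, put
$q_A(\theta)=\langle A,(\theta-z)^{\otimes j}\rangle$. The map that sends $A$ to the
restriction of $q_A$ to $V$ is injective on $W_j$, so $\dim W_j\leq H$.

Let $\pE$ satisfy (\ref{c1})--(\ref{c3}). Put $u=\theta-z$ and
$T_j:=\pE[\|u\|^{2i}u^{\otimes j}]$, where $2i+j=D$. If $\|A\|=1$, then $\|u\|^{2j}-q_A^2$
is a sum of squares, as one sees by completing $A$ to an orthonormal basis. Therefore
\begin{equation}\label{CS}
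\langle A,T_j\rangle^2\leq\pE\|u\|^{4i}\ \pE q_A^2\leq R^{4i}R^{2j}=R^{2D}.
\end{equation}
If $A$ is also orthogonal to $W_j$, then $q_A\in I_D(V)$, and the middle expression
vanishes. Thus $T_j\in W_j$ and $\|T_j\|\leq R^D$.

Since $D$ is even, the difference between $x^D$ and any of its tangent lines is a
nonnegative polynomial in one variable, hence a sum of squares. It follows that
$(\pE\langle g,u\rangle)^D\leq\pE\langle g,u\rangle^D$. Applying $\pE$ to (\ref{hermite}), we
obtain
$$
\sup_{\theta\in{\cal K}(z,R)}\langle g,\theta-z\rangle^D\leq
R^D\sum_{2i+j=D}\frac{D!}{2^i\,i!\,j!}\,\|P_{W_j}G_j\|,
$$
where $P_{W_j}$ is the orthogonal projector. The spaces $W_j$ do not depend on $g$, so
$\E\|P_{W_j}G_j\|\leq\sqrt{j!H}$. Finally,
$$
\sum_{2i+j=D}\frac{D!}{2^i\,i!\sqrt{j!}}=
\sqrt{D!}\sum_{i=0}^{D/2}\binom{D}{2i}^{1/2}\frac{\sqrt{(2i)!}}{2^i\,i!}\leq2^DD^{D/2}.
$$
The $D$-th moment of the supremum is thus at most $(2R)^D(D^DH)^{1/2}=(2R\sqrt d)^D$.
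\qed

{\bf The halving procedure.} Consider $2\nu$ independent observations from $P$,
arranged in pairs $((X_i,Y_i),(X_i',Y_i'))$, $i=1,\dots,\nu$. Let $N=2\nu$, and let $V$
correspond to all $N$ design points. Write the coordinates of $\theta\in\R^N$ as
$\theta_i,\theta_i'$. For $\theta\in Q:=[-a,a]^N$, put
$$
\Lambda(\theta):=\sum_{i=1}^\nu\ell(Y_i;\theta_i),\qquad
\Lambda'(\theta):=\sum_{i=1}^\nu\ell(Y_i';\theta_i').
$$
Let $R_j:=2^{-j}a\sqrt N$, and let $J$ be the least integer with $R_J\leq a$. Start from
$z_0=0$. For $j=0,\dots,J$, define
\begin{equation}\label{step}
z_{j+1}:={\rm argmin}\{\Lambda(\theta):\theta\in{\cal K}(z_j,R_j)\cap Q\},
\end{equation}
taking the minimizer of least norm, and stop if the set is empty. Among the completed
steps, let $\hat\jmath$ be the first minimizer of
\begin{equation}\label{select}
\Lambda(z_{j+1})+\tau R_j^2/64,
\end{equation}
and set $\hat\theta:=z_{\hat\jmath+1}$. If no step is completed, set $\hat\theta=0$. The vector
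$\hat\theta$ does not depend on the responses $Y_i'$. Permuting the pairs permutes its
coordinates in the same way.

Fix an admissible $f^*\in{\cal F}$. Its vector of values $\theta^*$ belongs to $V\cap Q$ a.s.
The idea is that, at the first step at which the ball loses $\theta^*$, strong convexity
gives a gain of order $\tau R_j^2$. This gain pays for the overfitting, which is of order
$LR_j\sqrt d$. Put $\mu:=\tau/2000$.

\begin{lemma}\label{lem:halving}
For all $s>0$, with probability at least $1-e^{-s}$,
$$
\Omega_\nu:=\Lambda'(\hat\theta)-\Lambda'(\theta^*)+\mu\|\hat\theta-\theta^*\|^2\leq C\,\frac{L^2}{\tau}\,(d+s).
$$
\end{lemma}

{\bf Proof.} For $\theta\in Q$, write $\Delta=\theta-\theta^*$ and define
$$
A_i(\theta):=[\ell(Y_i';\theta_i')-\ell(Y_i';f^*(X_i'))]-[\ell(Y_i;\theta_i)-\ell(Y_i;f^*(X_i))],
\qquad B_i(\theta):=(\Delta_i')^2-\Delta_i^2,
$$
$$
\omega(R):=\sup_{\theta\in{\cal K}(\theta^*,R)\cap Q}
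\Bigl(\Bigl|\sum_iA_i(\theta)\Bigr|+\tau\Bigl|\sum_iB_i(\theta)\Bigr|\Bigr).
$$
We first show that, with probability at least $1-e^{-s}$,
\begin{equation}\label{omega}
\omega(R)\leq\mu R^2+C\frac{L^2}{\tau}(d+s)\qquad\mbox{for all }R>0.
\end{equation}

Exchanging the two members of pair $i$ preserves the law of the data. It exchanges two
coordinates in $V$, $\theta^*$ and ${\cal K}(\theta^*,R)$, and so its only effect on
$\omega$ is to change the signs of $A_i$ and $B_i$. We may therefore fix the data and
replace $A_i,B_i$ by $\eps_iA_i,\eps_iB_i$, with independent Rademacher signs $\eps_i$.

We use three standard facts. For $L$-Lipschitz functions $\phi_i$ with $\phi_i(0)=0$ and
a bounded set of vectors $u$,
$$
\E\sup_u\Bigl|\sum_i\eps_i\phi_i(u_i)\Bigr|\leq2L\,\E\sup_u\Bigl|\sum_i\eps_iu_i\Bigr|,\qquad
\E\sup_u\Bigl|\sum_i\eps_iu_i\Bigr|\leq C\,\E\sup_u|\langle g,u\rangle|
$$
(Ledoux and Talagrand (1991), Chapter 4). A convex $\sigma$-Lipschitz function of the
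signs exceeds its mean by more than $\sigma\sqrt{8s}$ with probability at most $e^{-s}$
(Boucheron, Lugosi and Massart (2013), Theorem 6.10).

The function $u\mapsto\tau u^2$ is $4L$-Lipschitz on $[-2a,2a]$. Apply the first two facts
separately to the primed and the unprimed coordinates. Deleting coordinates does not
increase the Gaussian average, so Lemma \ref{lem:width} gives
$\E\omega(R)\leq CLR\sqrt d$. Since $\|\Delta\|\leq R$, the vectors $(A_i(\theta))_i$ and
$(\tau B_i(\theta))_i$ have norms at most $CLR$. By the third fact,
$\omega(R)\leq CLR\sqrt{d+s}$ with probability at least $1-e^{-s}$.

Use this bound with $R=2^lL/\tau$ and with $s+l+1$ in place of $s$, for $l=0,1,\dots$.
With probability at least $1-e^{-s}$, for all $l$,
$$
\omega(2^lL/\tau)\leq C\frac{L^2}{\tau}2^l\sqrt{d+s+l+1}\leq
\frac{\mu}{4}(2^lL/\tau)^2+C\frac{L^2}{\tau}(d+s).
$$
As $\omega$ is nondecreasing, (\ref{omega}) follows.

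The rest of the proof is deterministic. Let $p$ be the largest index in $\{0,\dots,J\}$
such that $z_j$ is defined and $\|\theta^*-z_j\|\leq R_j$ for all $j\leq p$. The index $0$ has
this property. By Lemma \ref{lem:ball}, $\theta^*$ is feasible at step $p$, so $z_{p+1}$ is
defined. The same lemma gives $\|z_{j+1}-z_j\|\leq R_j$ and
$z_{j+1}\in{\cal K}(\theta^*,R_j+\|z_j-\theta^*\|)$. The last radius is at most $2R_j$ if
$j\leq p$, and at most $R_p+\sum_{i=p}^jR_i\leq3R_p$ if $j>p$. Hence, with
$\rho:=R_p\vee R_{\hat\jmath}$,
\begin{equation}\label{both}
z_{p+1},\ \hat\theta\ \in\ {\cal K}(\theta^*,3\rho)\cap Q.
\end{equation}

For later use, we rely only on the fact that $z_{p+1}$ solves (\ref{step}) up to an
error $La$ in the objective. Let $\Delta=z_{p+1}-\theta^*$. The midpoint of $z_{p+1}$ and
$\theta^*$ is feasible at step $p$, so strong convexity gives
$$
\Lambda(z_{p+1})-La\leq\frac{\Lambda(z_{p+1})+\Lambda(\theta^*)}2-\frac\tau8\sum_i\Delta_i^2 .
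$$
By (\ref{both}), $2\tau\sum_i\Delta_i^2\geq\tau\|\Delta\|^2-\omega(3\rho)$. If $p<J$, then
$\|\Delta\|>R_p/2$. If $p=J$, then $R_p\leq a$. In both cases
$\|\Delta\|^2\geq(R_p^2-a^2)/4$. Using $\tau a\leq L$, we get
$$
\Lambda(z_{p+1})-\Lambda(\theta^*)\leq-\frac{\tau R_p^2}{32}+\frac{\omega(3\rho)}8+3La.
$$
The selection rule (\ref{select}) now yields
$$
\Lambda(\hat\theta)-\Lambda(\theta^*)\leq-\frac{\tau(R_p^2+R_{\hat\jmath}^2)}{64}+\frac{\omega(3\rho)}8+3La.
$$
By (\ref{both}), passing from $\Lambda$ to $\Lambda'$ costs at most $\omega(3\rho)$, and
$\|\hat\theta-\theta^*\|\leq3\rho$. On the event (\ref{omega}), therefore,
$$
\Omega_\nu\leq\Bigl(9\mu-\frac\tau{64}\Bigr)\rho^2+2\omega(3\rho)+3La
\leq\Bigl(27\mu-\frac\tau{64}\Bigr)\rho^2+C\frac{L^2}{\tau}(d+s).
$$
Since $27\mu<\tau/64$, the lemma is proved. \qed

{\bf Proof of Theorem \ref{th:general}.} For $n=1$ take $\hat f=0$, whose risk exceeds
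that of any admissible rule by at most $La\leq L^2/\tau$. Otherwise, arrange the data in
$n'=\lfloor n/2\rfloor$ pairs, denoted as above. Let ${\cal I}$ be the set of integers $\nu$ with
$n'/2\leq\nu\leq n'$. For $\nu\in{\cal I}$ and $x\in{\cal X}$, run the halving procedure on
the first $\nu$ pairs, with $X_\nu'$ replaced by $x$. Let $\hat g_\nu(x)$ be the coordinate
$\hat\theta_\nu'$ of the output. The estimator is
$$
\hat f:=\frac1{|{\cal I}|}\sum_{\nu\in{\cal I}}\hat g_\nu .
$$

Fix an admissible $f^*\in{\cal F}$ whose risk is within $L^2/(\tau n)$ of the infimum. Put
$$
\xi_\nu:=\ell(Y_\nu';\hat g_\nu(X_\nu'))-\ell(Y_\nu';f^*(X_\nu')),\qquad
v_\nu:=(\hat g_\nu-f^*)^2(X_\nu'),\qquad U_\nu:=\xi_\nu+\mu v_\nu/2 .
$$
We have $|U_\nu|\leq2L\sqrt{v_\nu}\leq4La$. For $\lambda:=\mu/(8L^2)$, it follows that
$\lambda|U_\nu|\leq1$ and $\lambda^2U_\nu^2\leq\lambda\mu v_\nu/2$. Since $e^x\leq1+x+x^2$ for
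$|x|\leq1$,
\begin{equation}\label{exp}
e^{-\lambda U_\nu}\leq1-\lambda\xi_\nu,\qquad e^{\lambda U_\nu}\leq1+\lambda(\xi_\nu+\mu v_\nu).
\end{equation}

Given all the unprimed observations and the first $\nu-1$ primed ones, the function
$\hat g_\nu$ is fixed, and the mean of $\xi_\nu$ is
$e_\nu:={\cal E}(\hat g_\nu)-{\cal E}(f^*)$. The first inequality in (\ref{exp}) and successive
conditioning give
\begin{equation}\label{forward}
\E\exp\Bigl(\lambda\sum_{\nu\in{\cal I}}(e_\nu-U_\nu)\Bigr)\leq1.
\end{equation}

Next, let ${\cal G}_\nu$ be the $\sigma$-algebra generated by the symmetric functions of the
first $\nu$ pairs and by all later pairs. These $\sigma$-algebras decrease with $\nu$. By the
symmetry of the procedure, $\Omega_\nu$ is ${\cal G}_\nu$-measurable and $U_\nu$ is
${\cal G}_{\nu-1}$-measurable. Conditional expectation given ${\cal G}_\nu$ is the average over
permutations of the first $\nu$ pairs. Thus, with $\hat\theta$ computed from these pairs,
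$$
\E(\xi_\nu+\mu v_\nu\mid{\cal G}_\nu)=\frac1\nu\Bigl(\Lambda'(\hat\theta)-\Lambda'(\theta^*)
+\mu\sum_{i=1}^\nu(\hat\theta_i'-f^*(X_i'))^2\Bigr)\leq\frac{\Omega_\nu}\nu .
$$
Use the second inequality in (\ref{exp}) and condition on ${\cal G}_\nu$ successively,
starting from the smallest $\nu$. This gives
\begin{equation}\label{backward}
\E\exp\Bigl(\lambda\sum_{\nu\in{\cal I}}(U_\nu-\Omega_\nu/\nu)\Bigr)\leq1.
\end{equation}

By Lemma \ref{lem:halving}, $\Omega_\nu\leq C(L^2/\tau)(d+\zeta_\nu)$, where $\zeta_\nu\geq0$ and
$\E e^{\zeta_\nu/2}\leq2$. By convexity, the average $\bar\zeta$ of the $\zeta_\nu$ also
satisfies $\E e^{\bar\zeta/2}\leq2$. Since $|{\cal I}|\leq2\nu$ for $\nu\in{\cal I}$,
$$
\sum_{\nu\in{\cal I}}\Omega_\nu/\nu\leq C(L^2/\tau)(d+\bar\zeta).
$$
Apply Markov's inequality to (\ref{forward}), (\ref{backward}) and $e^{\bar\zeta/2}$. With
probability at least $1-e^{-t}$, we get $\sum_{\nu\in{\cal I}}e_\nu\leq C(L^2/\tau)(d+t)$. The
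risk is convex and $|{\cal I}|\geq n/6$, so (\ref{general}) follows.

It remains to bound the running time. For this we check that the programs
(\ref{step}) may be solved approximately. Rescale so that $a=1$. Fix orthonormal
coordinates in $E$, and let $|q|$ be the Euclidean norm of the coefficients of $q$.
Throughout the proof, replace (\ref{c2}) by
\begin{equation}\label{slack}
\pE q^2\leq\eta|q|^2\quad\mbox{for }q\in I_D(V),\qquad\eta:=N^{-C_1D},
\end{equation}
where $C_1$ is a large numerical constant. Lemma \ref{lem:ball} is unaffected.
Lemma \ref{lem:width} was used only for $z\in Q$ and $R\geq L/\tau\geq1$. In this range
$|q_A|\leq N^{CD}$ for unit tensors $A$. By (\ref{CS}), the component of $T_j$ orthogonal to
$W_j$ then has norm at most $R^D\sqrt\eta\,N^{CD}$. Since $\E\|G_j\|\leq(j!N^j)^{1/2}$, the bound on
the $D$-th moment in Lemma \ref{lem:width} at most doubles.

The unknowns in (\ref{step}) are the values of $\pE$ on the nonconstant monomials.
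There are at most $(M+1)^{2D}$ of them, and the feasible set lies in a ball of radius
$(ND)^{CD}$. Suppose that $\theta^*\in B(z_j,R_j)$, and recall that $R_j>1/2$. Mix the point
mass at $\theta^*$ with the Gaussian law on $E$ that has mean $(1-(8\sqrt N)^{-1})z_j$ and
covariance $(256ND)^{-1}I$, giving the latter weight $\eta(ND)^{-CD}$. The moments of the
mixture satisfy all the inequalities in (\ref{c1}), (\ref{c3}), (\ref{slack}) and
$\pE\theta\in Q$ with margin $(ND)^{-O(D)}$. So the feasible set contains a ball of
radius $(ND)^{-O(D)}$.

Given a separation oracle, the ellipsoid method minimizes a convex function over a
convex body in time polynomial in the dimension, the logarithm of the ratio of the
outer and inner radii, and the logarithm of the relative accuracy (Gr\"otschel,
Lov\'asz and Schrijver (1988)). Here separation is a matter of linear algebra, and
$\Lambda$ varies by at most $LN$ on $Q$. Hence, if $\theta^*\in B(z_j,R_j)$, the method finds in
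$n^{O(1)}(M+1)^{O(D)}$ operations a feasible point that is optimal up to $La$. We always
run it for this long, and stop the procedure if no feasible point is found. The proof of
Lemma \ref{lem:halving} uses nothing more, since after step $p$ it needs only
feasibility of the iterates.

Finally, symmetry is preserved if the triples $(X_i,Y_i,X_i')$ are sorted in a fixed order
before the computation. Ties cause no difficulty, because a vector in $E$ has equal
coordinates at equal design points. \qed

{\bf Proof of Theorem \ref{th:rank}.} As above, we may assume that $n\geq4$. For
$r=1,\dots,m$, let
$$
{\cal F}_r:=\{f_S:S=AA^*-BB^*,\ A,B\in{\mathbb C}^{m\times r}\}.
$$
This class contains $f_S$ for every $S$ of rank at most $r$. It is quadratic in $4rm$
real parameters and lies in a linear space of dimension $m^2$. If $D\leq r^2$, put
$D_r=2$. Then (\ref{linear}) gives $d({\cal F}_r;D_r)\leq Cm^2\leq C\psi(r;D)$. If $D>r^2$, put
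$D_r=D\wedge2rm$. Then (\ref{poly}) gives
$$
d({\cal F}_r;D_r)\leq e^2\bigl(D_r+4rm+4r^2m^2/D_r\bigr)\leq C\psi(r;D).
$$
On the first half of the sample, construct the estimators $\hat f_r$ of Theorem
\ref{th:general} for $({\cal F}_r,D_r)$, $r=1,\dots,m$. On the second half, construct the
estimator $\hat f$ of degree $2$ for the linear span of $\hat f_1,\dots,\hat f_m$. Each
$\hat f_r$ is admissible. By (\ref{general}) and (\ref{linear}), with probability at least
$1-e^{-t}/2$,
$$
{\cal E}(\hat f)\leq\min_r{\cal E}(\hat f_r)+C\frac{L^2}\tau\,\frac{m+t}n .
$$
Let $r$ be a nonrandom index that minimizes the right hand side of (\ref{general}) for
$({\cal F}_r,D_r)$. Apply (\ref{general}) to $\hat f_r$ with $t+\log2$ in place of $t$. Since
$m\leq\psi(r;D)$ for all $r$, we obtain (\ref{rank}). Computing $\hat f(x)$ requires at most $mn$
values of the $\hat f_r$, and each of them takes time $n^{O(1)}m^{O(D)}$. \qed

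{\bf Proof of Theorem \ref{th:free}.} Let ${\cal A}_j$ be the space of restrictions to
${\mathbb S}$ of polynomials of degree at most $j$, so that
$H({\cal F}_{\mathbb S};j)=\dim{\cal A}_j$. Identify $x\in\R^M$ with the function
$\langle\cdot,x\rangle\in{\cal A}_1$, and put $N=N({\mathbb S};D)$. The monomials of degree at most
$D$ in a $D$-free system are linearly independent in ${\cal A}_D$. Therefore
$\dim{\cal A}_D\geq\binom{N+D}D\geq(N/D)^D$, which is the first inequality.

For the second inequality, call a system $(x_1,\dots,x_N,u)$ {\it good} if
\begin{equation}\label{good}
u^D\in{\cal A}_{D-1}+x_1{\cal A}_{D-1}+\dots+x_N{\cal A}_{D-1}.
\end{equation}
This is an equality of ranks of two matrices whose entries are polynomials in the
system. So the good systems form a Borel set.

Any system ${\bf x}$ of $N+1$ vectors satisfies on ${\mathbb S}$ a nonzero equation $q=0$ of some
degree $j$, $1\leq j\leq D$. For an invertible matrix $\Gamma$ of order $N+1$, the system
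$\Gamma{\bf x}$ of linear combinations satisfies $q\circ\Gamma^{-1}=0$. In this polynomial, the
coefficient of the $j$-th power of the last variable is the value of the leading form of
$q$ at the last column of $\Gamma^{-1}$. It is nonzero for almost every $\Gamma$. For such
$\Gamma$, multiplying the equation by the $(D-j)$-th power of the last variable shows that
$\Gamma{\bf x}$ is good.

By Fubini's theorem, there is an invertible $\Gamma$ such that $\Gamma{\bf x}$ is good for almost
every ${\bf x}$. Hence almost every system is good. By Fubini's theorem again, there are
$x_1,\dots,x_N$ such that (\ref{good}) holds for almost every $u$, and then by continuity
for every $u$. The $D$-th powers of linear forms span all forms of degree $D$. So the right
hand side of (\ref{good}) is the whole of ${\cal A}_D$. Multiplying by ${\cal A}_{j-D}$, we get
$$
{\cal A}_j={\cal A}_{j-1}+x_1{\cal A}_{j-1}+\dots+x_N{\cal A}_{j-1},\qquad j\geq D.
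$$
By induction, ${\cal A}_{D'}$ is contained in the span of the products of elements of
${\cal A}_{D-1}$ with monomials in $x_1,\dots,x_N$ of degree at most $D'$. Thus
$$
\dim{\cal A}_{D'}\leq\binom{N+D'}{D'}\dim{\cal A}_{D-1}\leq
\Bigl(\frac{e(N+D')}{D'}\Bigr)^{D'}(M+1)^D,
$$
which is the second inequality. The last claim follows from Theorem \ref{th:general}. \qed

{\bf Proof of Theorem \ref{th:lower}.} (i) Compute $\hat f$ from the first $n$ observations
and truncate it to $[-1,1]$, which does not increase its risk. Consider the statistic
$\sum_{i=n+1}^{2n}Y_i\hat f(X_i)$, conditionally on $S$ and on $\hat f$. Its variance is at most
$n\pi=K/2$ under both hypotheses. Under $P_0$, its mean is zero. Under $P_S$, if the risk is
at most $K/(8n)=\pi/4$, then
$$
\E Y\hat f(X)\geq\pi-\sqrt\pi\sqrt{\pi/4}=\pi/2,
$$
so the mean is at least $K/4$. Compare the statistic with $K/8$ and use Chebyshev's
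inequality.

(ii) The responses have the same law under both hypotheses. Given the responses, the
vectors $X_i$ with $Y_i=0$ vanish. Under ${\mathbb P}_0$, the other $X_i$ are independent and
standard Gaussian. Expand $\varphi$ in the orthonormal Hermite polynomials $h_{\bf j}$ of these
vectors. By the Cauchy--Schwarz inequality,
$$
(\E_{{\mathbb P}_1}\varphi-\E_{{\mathbb P}_0}\varphi)^2\leq\Sigma\ {\rm Var}_{{\mathbb P}_0}(\varphi),\qquad
\Sigma:=\E\sum_{1\leq|{\bf j}|\leq D}\bigl(\E_{{\mathbb P}_1}(h_{\bf j}\mid Y_1,\dots,Y_{2n})\bigr)^2.
$$
For one observation with $Y=\pm1$,
$$
\E_{P_S}\bigl(e^{\langle w,X\rangle-\|w\|^2/2}\mid Y\bigr)=e^{\delta Y\langle w,S\rangle-\langle w,S\rangle^2/2}.
$$
Comparing coefficients gives
$\E_{P_S}(h_{\bf j}(X)\mid Y)=\He_{|{\bf j}|}(\delta Y)S^{\bf j}/\sqrt{{\bf j}!}$. Multiply these
expressions for $S$ and $S'$ and sum over $|{\bf j}|=j$. The result is
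$\He_j^2(\delta)\langle S,S'\rangle^j/j!$. By Mehler's formula,
$$
F(x):=\sum_{j\geq0}\frac{\He_j^2(\delta)}{j!}x^j=(1-x^2)^{-1/2}\exp\Bigl(\frac{\delta^2x}{1+x}\Bigr),
\qquad|x|<1.
$$
The observations are independent given $S$. Averaging over the responses, we find that
$$
\Sigma=\sum_{j=1}^Db_j\,\E\langle S,S'\rangle^j,\qquad\mbox{where}\quad
\sum_{j\geq0}b_jx^j=(1-\pi+\pi F(x))^{2n}.
$$
All the $b_j$ are nonnegative. If $\delta^2\leq x\leq1/2$, then $\log F(x)\leq5x^2/3$, and so
$F(x)\leq1+3x^2$. For $1\leq j\leq D$, the point $x=\sqrt{j/K}$ lies in this range. Hence
$b_j\leq x^{-j}e^{3Kx^2}=e^{3j}(K/j)^{j/2}$. By (\ref{overlap}),
$$
\Sigma\leq\sum_{j\geq1}(e^3\sqrt\eps)^j\leq2e^3\sqrt\eps .
$$

(iii) Let $u,u'$ be independent and uniform on the unit sphere of $\R^m$. Then
$\E\langle u,u'\rangle^{2j}\leq(2j/m)^j$. For $S=u_1\otimes\dots\otimes u_k$ with independent uniform
factors, this gives $\E|\langle S,S'\rangle|^j\leq(2j/m)^{jk/2}$, which proves the claim for
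tensors. For $S=u\otimes u\in{\mathbb H}_m$, it gives $\E|\langle S,S'\rangle|^j\leq(2j/m)^j$, which
proves the claim for $r=1$.

For $r\geq2$, put $m_0=\lfloor m/2\rfloor$ and $r_0=\lfloor r/2\rfloor$. Let $A,B$ be independent and
uniform among real $m_0\times r_0$ matrices with orthonormal columns. Take
$$
S=\frac1{\sqrt{2r_0}}\begin{pmatrix}0&AB^\top\\ BA^\top&0\end{pmatrix},
$$
padded with zeros if $m$ is odd. Then $S$ has unit norm and rank $2r_0\leq r$, and
$\langle S,S'\rangle=r_0^{-1}\langle A^\top A',B^\top B'\rangle$.

Represent $A'$ by the polar decomposition $G=A'W^{1/2}$ of a standard Gaussian
$m_0\times r_0$ matrix, where $W=G^\top G$. The matrices $A'$ and $W$ are independent, and
$\E W^{1/2}=\kappa I$ for some $\kappa>0$. So $A'=\kappa^{-1}\E(G\mid A')$. By H\"older's inequality,
$$
(r_0\kappa)^2\geq\frac{(\E\,{\rm tr}\,W)^3}{\E\,{\rm tr}\,W^2}
=\frac{(m_0r_0)^3}{m_0r_0(m_0+r_0+1)}\geq\frac{r_0^2m_0}3 .
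$$
Represent $B'$ in the same way and apply Jensen's inequality. With $\Gamma_1,\Gamma_2$ independent
standard Gaussian $r_0\times r_0$ matrices, we obtain
$$
\E\langle S,S'\rangle^{2j}\leq\Bigl(\frac3{r_0m_0}\Bigr)^{2j}\E\langle\Gamma_1,\Gamma_2\rangle^{2j}
\leq\Bigl(\frac{18j(r_0^2+2j)}{r_0^2m_0^2}\Bigr)^j .
$$
The last step uses $\E\langle\Gamma_1,\Gamma_2\rangle^{2j}=(2j-1)!!\prod_{i=0}^{j-1}(r_0^2+2i)$. Taking square
roots gives (\ref{overlap}) with $d=c\,r^2m^2/(r^2+D)$. \qed

\end{document}
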